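\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of mass equidistribution for Poincar\'e series]
{A short proof of mass equidistribution for Poincar\'e series of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kimmel proved that the $L^2$ mass of the Poincar\'e series $P_{k,m}$ for
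$\mathrm{SL}_2(\ZZ)$ equidistributes when $m/k\to\infty$ and
$m\ll k^{3/2-\epsilon}$. We give a short elementary proof, which also relaxes
the second condition to $m=o(k^{3/2})$. When the defining series is squared,
the diagonal terms give an average over long closed horocycles, and the other
terms are negligible even in absolute value. The proof uses neither the Fourier
expansion of $P_{k,m}$ nor any spectral theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Mass equidistribution}

Let $\Gamma=\mathrm{SL}_2(\ZZ)$, and give $X=\Gamma\backslash\HH$ the measure
$\mathrm{d}\mu=y^{-2}\dd x\dd y$, of total mass $\pi/3$. A cusp form $f_k$ of
weight $k$ and Petersson norm one defines a probability measure
$y^k|f_k|^2\dd\mu$ on $X$. A sequence of such forms has \emph{mass
equidistribution} if these measures tend weakly to $\frac3\pi\mu$ as
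$k\to\infty$. This is the holomorphic counterpart of the quantum unique
ergodicity conjectured by Rudnick and Sarnak \cite{RS} for Laplace
eigenfunctions.

The property fails for general sequences of cusp forms. Holowinsky and
Soundararajan \cite{HS} established it for Hecke eigenforms, and Kimmel
\cite{Kimmel} for Poincar\'e series whose index $m$ satisfies $m/k\to\infty$
and $m\ll k^{3/2-\epsilon}$. Recently Han and Huang \cite{HH2} built further
examples by adding up well separated peak forms. The purpose of this paper is to
derive Kimmel's theorem directly from the definition of the Poincar\'e series.

\subsection{Zeros of Poincar\'e series}

Kimmel was led to the problem by the zeros of these series. For a fixed index,
all but boundedly many of the zeros in the standard fundamental domain are on
the unit circle, by a theorem of Rankin \cite{Rankin82}. On the other hand,
Rudnick \cite{Rudnick} showed that zeros spread out uniformly when the mass
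does. Kimmel's theorem therefore shows that the zeros behave quite differently
once the index outgrows the weight.

\subsection{Main results}

Let $\Gamma_\infty$ be the group of upper triangular matrices in $\Gamma$, and
put $\cC=\Gamma_\infty\backslash\Gamma$. For even $k\geq4$ and $m\geq1$, the
Poincar\'e series is the cusp form given by the absolutely convergent sum
\begin{equation}\label{eq-def}
P_{k,m}(z)=\sum_{\gamma\in\cC}\frac{e(m\gamma z)}{(cz+d)^k},
\end{equation}
where $(c,d)$ is the bottom row of $\gamma$ and $e(z)=e^{2\pi iz}$.

\begin{theorem}\label{thm-main}
Suppose that $m=m(k)$ satisfies
\[
\frac mk\to\infty,\qquad \frac{m}{k^{3/2}}\to0 .
\]
Then $P_{k,m}\neq0$ for large $k$, and
$\widetilde P_{k,m}=P_{k,m}/\langle P_{k,m},P_{k,m}\rangle^{1/2}$ satisfies
\[
\int_X\psi\,|\widetilde P_{k,m}|^2y^k\dd\mu
\xrightarrow{k\to\infty}\frac3\pi\int_X\psi\dd\mu
\qquad\text{for all }\psi\in C_c^\infty(X).
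\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item This contains the main theorem of \cite{Kimmel}, where the upper
restriction is $m\ll k^{3/2-\epsilon}$ for some $\epsilon>0$.
\item The asymptotic
$\langle P_{k,m},P_{k,m}\rangle\sim\Gamma(k-1)/(4\pi m)^{k-1}$ comes out of the
same argument. The method of Rankin \cite{Rankin80}, used for this purpose in
\cite{Kimmel}, gives it in the wider range $m\ll k^{2-\epsilon}$, but we do not
need that.
\end{enumerate}
\end{remarks}

As in \cite{Kimmel}, Rudnick's theorem turns this into a statement about zeros.

\begin{corollary}\label{cor-zeros}
Under the hypotheses of Theorem~\ref{thm-main}, the zeros of $P_{k,m}$
equidistribute in $X$, in the sense of \eqref{eq-zeros}.
\end{corollary}

\subsection{Proof plan and paper structure}

The only earlier proof that we know of is the one in \cite{Kimmel}. It expands
$\psi$ in Maass cusp forms and Eisenstein series, unfolds one copy of $P_{k,m}$,
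and inserts the Fourier expansion of the other. Among its inputs are Weil's
bound for Kloosterman sums, uniform estimates for Bessel functions, the
Rankin--Selberg bound, bounds for $\zeta(1+it)$, Weyl's law and a sup norm bound
for Maass forms.

We use none of these, and look only at the sizes of the terms in
\eqref{eq-def}. After multiplication by $y^{k/2}$ and a constant, the term
$\gamma$ has absolute value $h(\Im\gamma z)$, where $h$ is a bump at
$Y=k/(4\pi m)$ of relative width $k^{-1/2}$. Thus $P_{k,m}$ should be pictured as
a band of width $k^{-1/2}$ around a closed horocycle of length $1/Y$. The two
hypotheses of Theorem~\ref{thm-main} say that the length of the band tends to
infinity and that its area tends to zero. The first makes the band
equidistribute. The second, as we will show, makes its overlap with itself
negligible, so that the phases of the terms play no role.

Section~\ref{sec-horo} proves these two geometric facts from one change of
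variables. Section~\ref{sec-mass} deduces Theorem~\ref{thm-main} and
Corollary~\ref{cor-zeros}. The only results quoted in the proof of the theorem
are Stirling's formula, the mean value of Euler's function and the evaluation of
Ramanujan sums.

Several of the ideas have precedents. Borthwick, Paul and Uribe \cite{BPU}
treated Poincar\'e series of large weight as states concentrated on a fixed
curve. Han and Huang \cite{HH1} estimate \eqref{eq-def} term by term with the
same function $h$ when $m\leq c_0k$ and $c_0<1/(4\pi)$, a range in which the
identity term dominates on the standard fundamental domain. The equidistribution
of long closed horocycles is a classical result of Zagier \cite{Zagier} and
Sarnak \cite{Sarnak}. Finally, our overlap integral is the off-diagonal part of
the second moment of an incomplete Eisenstein series. Such moments are well
known in the geometry of numbers, see Schmidt \cite{Schmidt} and Kelmer and Yu
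\cite{KY}.

\subsection{Notations}

We write $z=x+iy$, and identify functions on $X$ with $\Gamma$-invariant
functions on $\HH$. The Petersson inner product is
$\langle f_1,f_2\rangle=\int_Xf_1\overline{f_2}\,y^k\dd\mu$. The identity coset
in $\cC$ is denoted by $1$, and $\nu$ is the measure $y^{-2}\dd y$ on
$(0,\infty)$.

A function $g$ on $\HH$ is \emph{periodic} if $g(z+1)=g(z)$, and we then put
\[
g_n(y)=\int_0^1g(x+iy)e(-nx)\dd x .
\]
In particular $g_0(y)$ is the average of $g$ over the closed horocycle at height
$y$. A function on $(0,\infty)$ is also regarded as a periodic function on $\HH$
depending only on $y$. If $g$ is periodic, and is non-negative or integrable on
$\Gamma_\infty\backslash\HH$, we have the unfolding identity
\begin{equation}\label{eq-unfold}
\int_X\sum_{\gamma\in\cC}g(\gamma z)\dd\mu=\int_0^\infty g_0\dd\nu .
\end{equation}

A function $f\geq0$ on $(0,\infty)$ is \emph{unimodal} if every set
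$\{f>\lambda\}$ is an interval. Euler's function is $\varphi$, and $\sum^*$ is a
sum over invertible residue classes. The constants implied by $O$, $\ll$ and
$\asymp$ are absolute unless a subscript says otherwise.

\section{Averages over closed horocycles}\label{sec-horo}

\subsection{Main results of the section}

For a periodic function $g$, put
\[
Rg(y)=\int_0^1\sum_{\gamma\in\cC,\ \gamma\neq1}g\bigl(\gamma(x+iy)\bigr)\dd x .
\]
The first result will control the overlap of the band with itself.

\begin{proposition}\label{prop-overlap}
Let $f:(0,\infty)\to[0,1]$ be unimodal, with $A=\int_0^\infty f\dd\nu<\infty$.
Then for all $y>0$,
\[
Rf(y)\leq\frac\pi2A+2\sqrt{Ay}.
\]
\end{proposition}

The second is the classical equidistribution of closed horocycles
\cite{Zagier,Sarnak}. We include an elementary proof for completeness, and claim
no novelty for it.

\begin{proposition}\label{prop-horo}
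If $\psi\in C_c^\infty(X)$, then $\psi_0(y)\to\frac3\pi\int_X\psi\dd\mu$ as
$y\to0$.
\end{proposition}

\subsection{A preliminary lemma}

Both propositions follow from the usual computation of a constant term (compare
\cite[Chapter 3]{Iwaniec}).

\begin{lemma}\label{lem-R}
Let $g$ be measurable and periodic, and either non-negative, or bounded and zero
for small $y$. Then
\begin{equation}\label{eq-Rg}
Rg(y)=\sqrt y\sum_{c\geq1}\frac1c\int_\RR\
\sideset{}{^*}\sum_{a\bmod c}g\Bigl(\frac ac+w\Bigr)\dd u,
\end{equation}
where $w=w(c,u,y)$ does not depend on $a$ and $\Im w=1/(u^2+c^2y)$. In
particular, if $g=f$ depends only on $y$, then
\begin{equation}\label{eq-Rf}
Rf(y)=\sqrt y\sum_{c\geq1}\frac{\varphi(c)}cF(c\sqrt y),
\qquad
F(v)=\int_\RR f\Bigl(\frac1{u^2+v^2}\Bigr)\dd u,
\end{equation}
and
\begin{equation}\label{eq-polar}
\int_0^\infty F(v)\dd v=\frac\pi2\int_0^\infty f\dd\nu .
\end{equation}
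\end{lemma}

\begin{proof}
The cosets $\gamma\neq1$ correspond to the coprime pairs $(c,d)$ with $c\geq1$.
For such a coset,
\[
\gamma z=\frac ac+w,\qquad w=-\frac1{c(cz+d)},\qquad ad\equiv1\pmod c .
\]
Put $u=(cx+d)/\sqrt y$. Then $cz+d=\sqrt y\,(u+ic\sqrt y)$, so $w$ depends only
on $c,u,y$ and has the stated imaginary part. As $x$ runs over $[0,1)$ and $d$
over one residue class modulo $c$, the variable $u$ runs once over $\RR$, with
$\mathrm{d}x=\sqrt y\dd u/c$. This proves \eqref{eq-Rg}, and \eqref{eq-Rf} is a
special case. In polar coordinates the left side of \eqref{eq-polar} is
$\pi\int_0^\infty f(r^{-2})\,r\dd r$, and the substitution $y=r^{-2}$ gives the
right side.
\end{proof}

\subsection{The overlap bound}

\begin{proof}[Proof of Proposition~\ref{prop-overlap}]
First let $f$ be the indicator function of an interval, with endpoints $1/\beta$
and $1/\alpha$ where $0\leq\alpha\leq\beta$. Thus $A=\beta-\alpha$. The value
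$F(v)$ in \eqref{eq-Rf} is then the length of the slice at height $v$ of the
annulus $\alpha<u^2+v^2<\beta$:
\[
F(v)=
\begin{cases}
2A\big/\bigl(\sqrt{\beta-v^2}+\sqrt{\alpha-v^2}\bigr), & v^2<\alpha,\\
2\sqrt{\beta-v^2}, & \alpha\leq v^2\leq\beta,\\
0, & v^2>\beta.
\end{cases}
\]
So $F$ is unimodal on $(0,\infty)$, and $F\leq2\sqrt A$.

An interval of length $\ell$ contains at most $\ell/\sqrt y+1$ of the points
$c\sqrt y$. Apply this to the intervals $\{F>t\}$ and integrate over
$0<t<2\sqrt A$. With $\varphi(c)\leq c$ and \eqref{eq-polar}, this gives
\[
Rf(y)\leq\sqrt y\sum_{c\geq1}F(c\sqrt y)
\leq\int_0^\infty F(v)\dd v+2\sqrt{Ay}
=\frac\pi2A+2\sqrt{Ay}.
\]

A general $f$ is the integral over $0<\lambda<1$ of the indicator functions of
the intervals $\{f>\lambda\}$. Their $\nu$-measures $A_\lambda$ satisfy
$\int_0^1A_\lambda\dd\lambda=A$, and hence
$\int_0^1\sqrt{A_\lambda}\dd\lambda\leq\sqrt A$ by Cauchy--Schwarz. Integrating
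the bound for intervals over $\lambda$ finishes the proof.
\end{proof}

\subsection{Equidistribution of closed horocycles}

\begin{proof}[Proof of Proposition~\ref{prop-horo}]
Choose a non-negative $\chi\in C_c^\infty(0,\infty)$ such that the locally
finite sum $W(z)=\sum_{\gamma\in\cC}\chi(\Im\gamma z)$ is positive on the
support of $\psi$. Put $g=\psi\chi/W$ on that support, and $g=0$ elsewhere. Then
$g$ is smooth and periodic, it is supported in $B^{-2}\leq y\leq B^2$ for some
$B$, and $\psi(z)=\sum_{\gamma\in\cC}g(\gamma z)$. Hence
\[
\psi_0(y)=Rg_0(y)+R(g-g_0)(y)\qquad(y<B^{-2}).
\]

For the first term we use \eqref{eq-Rf} with $f=g_0$, so that $F$ is continuous
and supported in $[0,B]$. We have $\sum_{c\leq t}\varphi(c)/c\sim6t/\pi^2$, by
\cite[Theorem 330]{HW} and partial summation. Approximating $F$ uniformly on
$[0,B]$ by step functions, and then using \eqref{eq-polar} and
\eqref{eq-unfold}, we get
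\[
\lim_{y\to0}Rg_0(y)=\frac6{\pi^2}\int_0^\infty F(v)\dd v
=\frac3\pi\int_0^\infty g_0\dd\nu=\frac3\pi\int_X\psi\dd\mu .
\]

For the second term we use \eqref{eq-Rg}. The inner sum there is
\[
\sum_{n\neq0}g_n(\Im w)\,e(n\Re w)
\sideset{}{^*}\sum_{a\bmod c}e\Bigl(\frac{an}c\Bigr).
\]
The Ramanujan sum is at most $\sum_{q\mid n}q\leq n^2$ in absolute value
\cite[Theorem 271]{HW}, and $g_n\ll_g n^{-4}$ because $g$ is smooth. So the
displayed expression is $O_g(1)$. It vanishes unless $u^2+c^2y\leq B^2$.
Therefore
\[
R(g-g_0)(y)\ll_g\sqrt y\sum_{c\leq B/\sqrt y}\frac1c\xrightarrow{y\to0}0 .
\qedhere
\]
\end{proof}

\section{Mass equidistribution of \texorpdfstring{$P_{k,m}$}{Pkm}}\label{sec-mass}

\subsection{The unfolding method}

We compare the mass of $P_{k,m}$ with an average of closed horocycles, whose
heights follow the gamma distribution
\[
\mathrm{d}\sigma_{k,m}(y)
=\frac{(4\pi m)^{k-1}}{\Gamma(k-1)}\,y^{k-2}e^{-4\pi my}\dd y .
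\]
This is a probability measure on $(0,\infty)$ with mean $(k-1)/(4\pi m)$.

\begin{proposition}\label{prop-compare}
For all even $k\geq4$, all $m\geq1$ and all bounded measurable $\psi$ on $X$,
\[
\frac{(4\pi m)^{k-1}}{\Gamma(k-1)}\int_X\psi\,|P_{k,m}|^2y^k\dd\mu
=\int_0^\infty\psi_0\dd\sigma_{k,m}
+O\Bigl(\|\psi\|_\infty\Bigl(\frac m{k^{3/2}}+\frac1{k^{1/4}}\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Put
\[
Y=\frac k{4\pi m},\qquad
\delta=\frac1{Y\sqrt k}=\frac{4\pi m}{k^{3/2}},\qquad
C=\Bigl(\frac eY\Bigr)^{k/2},
\]
and
\[
h(y)=Cy^{k/2}e^{-2\pi my}=\Bigl(\frac yY\,e^{1-y/Y}\Bigr)^{k/2}.
\]
The function $h$ is unimodal, with maximum $h(Y)=1$. For $p\in\{1,2\}$ and
$s\in\{0,\frac12\}$, Stirling's formula gives, with $\kappa=pk/2$,
\begin{equation}\label{eq-moments}
\int_0^\infty h^py^s\dd\nu
=Y^{s-1}\,\frac{e^\kappa\,\Gamma(\kappa+s-1)}{\kappa^{\kappa+s-1}}
\asymp\delta\,Y^s .
\end{equation}
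In particular $A=\int h\dd\nu$ and $N=\int h^2\dd\nu$ are both $\asymp\delta$.
Note also that $N=C^2\,\Gamma(k-1)/(4\pi m)^{k-1}$ and
$h^2\dd\nu=N\dd\sigma_{k,m}$.

Since $\Im\gamma z=y/|cz+d|^2$, the term $\gamma$ of the series
$Cy^{k/2}P_{k,m}(z)$ has absolute value $h(\Im\gamma z)$. Expanding the square,
we obtain
\begin{equation}\label{eq-square}
\Bigl|\,C^2y^k|P_{k,m}(z)|^2-\sum_{\gamma\in\cC}h(\Im\gamma z)^2\Bigr|
\leq\sum_{\substack{\gamma,\gamma'\in\cC\\ \gamma\neq\gamma'}}
h(\Im\gamma z)\,h(\Im\gamma'z).
\end{equation}

\emph{The diagonal terms.} By \eqref{eq-unfold} with $g=\psi h^2$,
\begin{equation}\label{eq-diag}
\int_X\psi(z)\sum_{\gamma\in\cC}h(\Im\gamma z)^2\dd\mu
=\int_0^\infty\psi_0h^2\dd\nu
=N\int_0^\infty\psi_0\dd\sigma_{k,m}.
\end{equation}

\emph{The off-diagonal terms.} Let $D$ be the integral over $X$ of the right
side of \eqref{eq-square}. The function
$E(z)=\sum_{\gamma\in\cC}h(\Im\gamma z)$ is $\Gamma$-invariant, so that right
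side equals $\sum_{\gamma\in\cC}g(\gamma z)$ with $g=h\cdot(E-h)\geq0$. Here
$g_0=h\cdot Rh$. By \eqref{eq-unfold}, Proposition~\ref{prop-overlap} and
\eqref{eq-moments},
\[
D=\int_0^\infty h\cdot Rh\dd\nu
\leq\frac\pi2A^2+2\sqrt A\int_0^\infty h\sqrt y\dd\nu
\ll\delta^2+\delta\sqrt{\delta Y}.
\]
As $\delta Y=k^{-1/2}$ and $N\asymp\delta$, this says that
\begin{equation}\label{eq-offdiag}
D/N\ll\delta+k^{-1/4}.
\end{equation}

By \eqref{eq-square}, the integral $C^2\int_X\psi\,|P_{k,m}|^2y^k\dd\mu$ differs
from \eqref{eq-diag} by at most $\|\psi\|_\infty D$. Dividing by $N$ and using
\eqref{eq-offdiag} proves the proposition.
\end{proof}

\subsection{Proof of mass equidistribution}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $m/k^{3/2}\to0$, the error term in Proposition~\ref{prop-compare} tends to
zero. Taking $\psi=1$ gives
\[
\langle P_{k,m},P_{k,m}\rangle\sim\frac{\Gamma(k-1)}{(4\pi m)^{k-1}} .
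\]
In particular $P_{k,m}\neq0$ for large $k$. For $\psi\in C_c^\infty(X)$, the
proposition now yields
\begin{equation}\label{eq-average}
\int_X\psi\,|\widetilde P_{k,m}|^2y^k\dd\mu
=\int_0^\infty\psi_0\dd\sigma_{k,m}+o(1).
\end{equation}
Since $m/k\to\infty$, the mean of $\sigma_{k,m}$ tends to zero. By Markov's
inequality, $\sigma_{k,m}\bigl((t,\infty)\bigr)\to0$ for each fixed $t>0$. The
function $\psi_0$ is bounded, and by Proposition~\ref{prop-horo} it tends to
$\frac3\pi\int_X\psi\dd\mu$ as $y\to0$. Hence the right side of
\eqref{eq-average} has the same limit.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Formula \eqref{eq-average} needs only $m=o(k^{3/2})$. If
$m/k\to\tau\in(0,\infty)$, then $\sigma_{k,m}$ has mean tending to
$1/(4\pi\tau)$ and variance $(k-1)/(4\pi m)^2\to0$. The mass of
$\widetilde P_{k,m}$ then converges to the uniform measure on the closed
horocycle at height $1/(4\pi\tau)$.
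\item By Cauchy--Schwarz,
$N+D=\int_XE^2\dd\mu\geq\frac3\pi\bigl(\int_XE\dd\mu\bigr)^2=\frac3\pi A^2$.
So $D/N\to\infty$ when $m/k^{3/2}\to\infty$, and in that range one would have to
exploit cancellation in the off-diagonal terms.
\end{enumerate}
\end{remarks}

\subsection{Uniform distribution of zeros}

Write $v_p(f)$ for the order of vanishing of $f$ at $p$. Let $\omega(p)$ be
$\frac12$ at the image of $i$ in $X$, $\frac13$ at the image of $e^{\pi i/3}$,
and $1$ elsewhere.

\begin{theorem}[{Rudnick \cite[Theorem 2]{Rudnick}}]\label{thm-rudnick}
Let $f_k$ be cusp forms of weight $k\to\infty$ and norm one that have mass
equidistribution and satisfy $v_\infty(f_k)=o(k)$. Then for all
$\psi\in C_c^\infty(X)$,
\begin{equation}\label{eq-zeros}
\frac{12}k\sum_{p\in X}\omega(p)\,v_p(f_k)\,\psi(p)
\xrightarrow{k\to\infty}\frac3\pi\int_X\psi\dd\mu .
\end{equation}
\end{theorem}

Kimmel \cite{Kimmel} observed, by inspecting Rudnick's proof, that the
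hypothesis on $v_\infty$ is automatic. It can also be checked directly.

\begin{proof}[Proof of Corollary~\ref{cor-zeros}]
Let $f_k=\widetilde P_{k,m}=\sum_{n\geq1}a_ne(nz)$. By
Theorems~\ref{thm-main} and~\ref{thm-rudnick}, it suffices to show that
$v_\infty(f_k)=o(k)$. Otherwise there is a fixed $T>1$ such that
$v_\infty(f_k)\geq k/T$ along a subsequence. For these $k$, the function
\[
M(y)=\int_0^1y^k|f_k(x+iy)|^2\dd x=\sum_{n\geq k/T}|a_n|^2y^ke^{-4\pi ny}
\]
satisfies $M(2y)\leq(2e^{-4\pi})^kM(y)$ for $y\geq T$. Since
$\int_T^\infty M\dd\nu\leq1$, it follows that $\int_{2T}^\infty M\dd\nu\to0$.
Thus the mass of $f_k$ in the part of $X$ above height $2T$ tends to zero,
which contradicts Theorem~\ref{thm-main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPU}
D.~Borthwick, T.~Paul and A.~Uribe,
\emph{Legendrian distributions with applications to relative Poincar\'e series},
Invent. Math. \textbf{122} (1995), 359--402.

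\bibitem{HH1}
X.~Han and B.~Huang,
\emph{$L^p$-norms of holomorphic cusp forms}, arXiv:2611.22226.

\bibitem{HH2}
X.~Han and B.~Huang,
\emph{Uniformly bounded forms and equidistributed forms on the modular surface},
with an appendix by P.~Humphries, arXiv:2612.44101.

\bibitem{HW}
G.~H.~Hardy and E.~M.~Wright,
\emph{An Introduction to the Theory of Numbers}, 6th ed.,
Oxford University Press, 2008.

\bibitem{HS}
R.~Holowinsky and K.~Soundararajan,
\emph{Mass equidistribution for Hecke eigenforms},
Ann. of Math. (2) \textbf{172} (2010), 1517--1528.

\bibitem{Iwaniec}
H.~Iwaniec,
\emph{Spectral Methods of Automorphic Forms}, 2nd ed.,
Graduate Studies in Mathematics 53, American Mathematical Society, 2002.

\bibitem{KY}
D.~Kelmer and S.~Yu,
\emph{The second moment of the Siegel transform in the space of symplectic
lattices}, arXiv:1802.09645.

\bibitem{Kimmel}
N.~Kimmel,
\emph{Mass equidistribution for Poincar\'e series of large index},
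arXiv:2405.01414.

\bibitem{Rankin80}
R.~A.~Rankin,
\emph{The vanishing of Poincar\'e series},
Proc. Edinburgh Math. Soc. (2) \textbf{23} (1980), 151--161.

\bibitem{Rankin82}
R.~A.~Rankin,
\emph{The zeros of certain Poincar\'e series},
Compositio Math. \textbf{46} (1982), 255--272.

\bibitem{Rudnick}
Z.~Rudnick,
\emph{On the asymptotic distribution of zeros of modular forms},
Int. Math. Res. Not. (2005), no.~34, 2059--2074.

\bibitem{RS}
Z.~Rudnick and P.~Sarnak,
\emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds},
Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem{Sarnak}
P.~Sarnak,
\emph{Asymptotic behavior of periodic orbits of the horocycle flow and
Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981), 719--739.

\bibitem{Schmidt}
W.~M.~Schmidt,
\emph{A metrical theorem in geometry of numbers},
Trans. Amer. Math. Soc. \textbf{95} (1960), 516--529.

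\bibitem{Zagier}
D.~Zagier,
\emph{Eisenstein series and the Riemann zeta function},
in Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979),
Springer, 1981, 275--301.

\end{thebibliography}

\end{document}
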